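# Method for Generating Long-Range Correlations Site by Site in Infinite Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact generator of Gaussian random numbers with power-law correlations on the infinite lattice $\mathbb Z^d$. It returns the number at any requested site $x$, without generating or storing the others, in $O(\log^*|x|)$ operations on average, where $\log^*$ is the iterated logarithm. For correlated percolation we prove that this rate is optimal. In a system of size $L$, the mean number of random bits that a site must read is of order $\log^*L$ when the correlation exponent satisfies $\gamma\le d$, and is bounded when $\gamma>d$. We also apply the method to fractional Gaussian noise, the lattice free field and the growth of single clusters.

## I. Introduction

Simulations of correlated disorder commonly use the modified Fourier filtering method of Makse, Havlin, Schwartz and Stanley [1]. Its target is the correlation function
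$$C(x)=(1+\|x\|^2)^{-\gamma/2},\tag{1}$$
and it fills a periodic sample of $L^d$ sites in $O(L^d\log L)$ operations. Circulant embedding [2] and its refinements [3] are exact in a box, at the same cost, when a nonnegative embedding of comparable size exists. Multilevel methods give approximate samples in essentially linear time [4]. All of these generate the whole sample, although a random walk or a growing cluster may visit only a minute part of it.

Fourier-wavelet methods [5] evaluate one site at a time. They sum over all octaves up to a cutoff $L$, so they cost at least of order $\log L$ per site and are approximate. Exact local samplers for spin systems assume weak dependence [6]. To our knowledge, no exact generator for (1) has a cost per isolated site below $\log L$.

Here we construct an exact generator for the infinite lattice whose mean cost at site $x$ is of order
$$\lambda(x)=1+\log^*|x|.$$
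The function $\log^*y$ counts how often $\log_2$ must be applied to bring $y$ down to at most 1. It is at most 5 for $y\le2^{65536}$. We then prove a matching lower bound for percolation with long-range correlations, and remove the factor $\log^*$ when $\gamma>d$.

Several ingredients are borrowed. The expansion in scales is of Fourier-wavelet type [5]. Locating the rare large coefficients first is the record-breaker idea of Ref. [7], where it is applied to a whole path. The final rounding is Wilson's layered multishift coupling [8]. Our contribution is to bound all the neglected coefficients *locally*, in $O(\log^*|x|)$ steps, and to show that this many steps are needed.

## II. Fourier filtering method

We write $|x|$ for the maximum norm, $\|x\|$ for the Euclidean norm, $\langle\cdot\rangle$ for the expectation, and $\int_q$ for the average over $q\in[-\pi,\pi]^d$. The order of a multi-index $\beta$ is $|\beta|$. The sign $\lesssim$ hides constants independent of the site, the scale and the system size.

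The spectral density is defined by $C(x)=\int_q S(q)e^{iq\cdot x}$. Fourier filtering multiplies the transform of white noise by $S^{1/2}$ and transforms back, so every wave number enters every site.

Throughout, $S$ is even, periodic and smooth for $q\ne0$, and $\inf S>0$. We use three further conditions.

**(A)** For some $0<\alpha\le1$ and every $\beta$,
$$S(q)\lesssim|q|^{\alpha-d},\qquad|\partial^\beta S(q)|\lesssim S(q)|q|^{-|\beta|}.$$
Also, for $|q|\ge2^{-m}$, $S(q)$ can be evaluated to $m$ binary places in a number of operations polynomial in $m$.

**(B)** *Short range.* For some $0<\epsilon<1/2$ and every $\beta\ne0$, $|\partial^\beta S(q)|\lesssim|q|^{2\epsilon-|\beta|}$.

**(C)** *Long range.* For small $q$, $S(q)\gtrsim\ln(1/|q|)$.

The function (1) satisfies (A) for all $\gamma>0$, (B) for $\gamma>d$, and (C) for $\gamma\le d$. To see this, write
$$C(x)=\frac1{\Gamma(\gamma/2)}\int_0^\infty u^{\gamma/2-1}e^{-u(1+\|x\|^2)}du.$$
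Transforming the Gaussian gives $S(q)=\sum_{m\in\mathbb Z^d}S_c(q+2\pi m)$, where, with $\nu=(\gamma-d)/2$,
$$S_c(q)=\frac{\pi^{d/2}}{\Gamma(\gamma/2)}\int_0^\infty u^{\nu-1}e^{-u-\|q\|^2/4u}du=\frac{2\pi^{d/2}}{\Gamma(\gamma/2)}\Big(\frac{\|q\|}2\Big)^\nu K_\nu(\|q\|).$$
Up to normalization, $S_c$ is the spectrum used in Ref. [1]. The terms $m\ne0$ decay exponentially and add a smooth positive function on $[-\pi,\pi]^d$. For the remaining term,
$$|\partial^\beta S_c(q)|\lesssim\int_0^\infty u^{\nu-|\beta|/2-1}e^{-u-\|q\|^2/8u}du.$$

- For $\nu<0$, this is $\lesssim|q|^{2\nu-|\beta|}$, and $S\asymp|q|^{2\nu}$.
- For $\nu=0$ and $\beta\neq0$, it is $\lesssim|q|^{-|\beta|}$, and $S\asymp\ln(1/|q|)$ near 0.
- For $\nu>0$, $S$ is bounded. Using $u^\nu e^{-u}\lesssim u^\epsilon$ with $\epsilon<\min(\nu,1/2)$ gives (B).

Truncating the sum and using the series for $K_\nu$ gives evaluation in polynomial time.

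## III. Present method

A *local generator* has access to a fixed table of independent uniform numbers in $(0,1)$, addressed by tuples of integers. Given $x$, it reads some entries and returns $\eta_x$. It remembers nothing between requests, so sites can be requested in any order or in parallel (compare Ref. [9]).

One operation is a table lookup, a real arithmetic operation, a comparison, an integer part or an elementary function. The program may contain finitely many real constants that depend on $S$.

**Theorem 1.** *Under (A) there is a local generator whose outputs $\{\eta_x\}_{x\in\mathbb Z^d}$ are exactly centered Gaussian with correlation function $C$. Suppose that distinct sites $x_1,\dots,x_\tau$ are requested, with $\tau\ge1$. Each site, and the decision to stop, may depend on the earlier outputs. Then the total cost $\mathcal T$ satisfies*
$$\langle\mathcal T\rangle\lesssim\Big\langle\sum_{s=1}^\tau\lambda(x_s)\Big\rangle.\tag{2}$$
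*If (B) also holds, there is an exact local generator whose mean cost at a fixed site is bounded uniformly in the site.*

We call the two generators variants I and II, and build them together. Fix $\sigma>0$ with $\sigma^2\le\frac12\inf S$. Steps (a)–(c) give arbitrarily accurate values, with guaranteed error bounds, of a field $Y$ with spectrum $S-\sigma^2$. Step (d) supplies the missing white noise in a way that makes finite accuracy sufficient.

***(a) Splitting the filter into scales.*** Let $\vartheta$ be a smooth nondecreasing function, built from exponentials, that equals 0 on $[0,1]$ and $\pi/2$ on $[2,\infty)$. Put $\phi_0=1$ and
$$\phi_k(q)=\cos\vartheta(2^k\|q\|)\quad(k\ge1),\qquad\chi_k(q)=\phi_k(q)\sin\vartheta(2^{k+1}\|q\|)\quad(k\ge0).$$
Then $\chi_k^2=\phi_k^2-\phi_{k+1}^2$, and $|q|\asymp2^{-k}$ on the support of $\chi_k$. For numbers $0=b_{-1}\le b_0\le b_1\le\cdots$, define
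$$f_{k,1}=\chi_k(S-\sigma^2-b_k)^{1/2},\qquad f_{k,2}=\phi_k(b_k-b_{k-1})^{1/2}.$$
Since $\phi_k^2=\sum_{k'\ge k}\chi_{k'}^2$ for $q\ne0$, we have $\sum_{k,l}f_{k,l}^2=S-\sigma^2$.

In variant I take $b_k=0$ and $\mu=\alpha$.

In variant II take $\mu=d+\epsilon$, with $b_k=0$ for $k<k_0$ and $b_k=S(0)-\sigma^2-2^{-k\epsilon}$ for $k\ge k_0$. By (B), $|S(q)-S(0)|\lesssim|q|^{2\epsilon}$. Hence, for large $k_0$, the sequence $b_k$ is nondecreasing and $S-\sigma^2-b_k\asymp2^{-k\epsilon}$ on the support of $\chi_k$.

In both variants the chain rule shows that the rescaled filters $F_{k,l}(q)=2^{-kd/2}f_{k,l}(2^{-k}q)$ obey
$$|\partial^\beta F_{k,l}|\lesssim2^{-k\mu/2}.$$
For $k\ge1$ they vanish near the boundary of $[-\pi,\pi]^d$. For $k=0$ they are smooth and periodic.

To an index $v=(k,l,j)$, with $j\in\mathbb Z^d$, assign the position $z_v=2^kj$ and the weight
$$a_v(x)=\psi_{k,l}(2^{-k}x-j),\qquad\psi_{k,l}(y)=\int_qF_{k,l}(q)e^{iq\cdot y}.$$
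The weights are real. Integration by parts gives, for every $M$,
$$|\psi_{k,l}(y)|\lesssim2^{-k\mu/2}(1+|y|)^{-M},\tag{3}$$
where only integer $y$ occur when $k=0$.

As $j$ varies, the weights are the Fourier coefficients of $F_{k,l}(q)e^{iq\cdot2^{-k}x}$. Parseval's identity therefore gives
$$\sum_ja_v(x)a_v(x')=\int_qf_{k,l}(q)^2e^{iq\cdot(x-x')}.$$
Thus, for independent standard Gaussians $u_v$, the field
$$Y_x=\sum_va_v(x)u_v\tag{4}$$
has spectrum exactly $S-\sigma^2$.

Put $r_v(x)=2^k+|z_v-x|$. Take $\theta=\alpha/4$ in variant I, and $d/2<\theta<\mu/2$ in variant II.

At *stage* $n\ge1$ we keep the $O(n^{d+1})$ indices with $k\le n$ and $|y|\le n$, where $y=2^{-k}x-j$. We compute their weights by a discrete Fourier sum over $(2n)^d$ equally spaced points, evaluating $F_{k,l}$ to within $2^{-n^2}$. Call the real parts of the results $a_v^{(n)}(x)$, and put $a_v^{(n)}(x)=0$ for the other indices. The cost is polynomial in $n$. For every $M$ there is a constant $A_M$ such that
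$$\sum_v|a_v(x)-a_v^{(n)}(x)|\,r_v(x)^\theta\le A_Mn^{-M}.\tag{5}$$

Indeed, $r_v=2^k(1+|y|)$ and $\theta<\mu/2$, so (3) bounds the omitted terms. The discrete sum equals $\sum_{m\in\mathbb Z^d}\psi_{k,l}(y+2nm)$, and $|y+2nm|\ge n|m|$, so (3) also bounds its error. Finally, $2^{-n^2}$ times the number of kept terms times their largest $r_v^\theta$ decays faster than any power of $n$.

***(b) Generating the white noise from its large values.*** To use (5) we need a guaranteed bound on infinitely many $u_v$. Choose a large power of two $R_0$, and define lengths $R_i$ and thresholds $t_i=R_i^\theta$ by
$$R_i=2^{\lceil t_{i-1}\rceil}\quad\text{(variant I)},\qquad R_i=2R_{i-1}\quad\text{(variant II)}.$$
We call $i$ the *level*. In variant I, large $R_0$ gives $t_i\ge t_{i-1}/\theta$, and hence $t_{i+1}\ge2^{t_{i-1}}$. Only $O(\lambda(x))$ levels then have $R_i\le|x|$. In both variants $R_i\ge2R_{i-1}$.

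We use the Box–Muller form $u_v=\rho_v\cos\varphi_v$, with $\varphi_v$ a uniform angle and $P(\rho_v>t)=e^{-t^2/2}$. Put
$$G_i=1-e^{-t_i^2/2},\qquad p_i=1-G_{i-1}/G_i\le e^{-t_{i-1}^2/2}.$$
Let $i_v$ be the last level with $R_i\le2^k$, or 0 if there is none. At each level $i>i_v$, *mark* $v$ independently with probability $p_i$. Let $c_v$ be its highest marked level, or $i_v$ if it has no mark. The product of the factors $1-p_i$ telescopes, so $P(c_v\le i)=G_i$ for $i\ge i_v$.

Given $c_v=i$, draw $\rho_v$ by inversion from its law conditioned on $(t_{i-1},t_i]$, or on $[0,t_i]$ if $i=i_v$. The resulting $u_v$ are independent standard Gaussians, and $\rho_v\le t_{c_v}$.

At level $i\ge1$, partition the lattice into cubes $R_i(m+[0,1)^d)$, $m\in\mathbb Z^d$. Each cube contains the positions of
$$N_i=2\sum_{2^k<R_i}(R_i/2^k)^d\le4R_i^d$$
indices that can be marked at that level. Call the cube *flagged* if one of them is marked there. The flags are independent, with probabilities
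$$\pi_i=1-(1-p_i)^{N_i}\le4R_i^de^{-t_{i-1}^2/2}.\tag{6}$$
In both variants $\pi_i$ decays faster than any power of $R_i$.

A cube is *near* $x$ if it contains $x$ or is one of the $3^d-1$ neighbors of the cube that does. Let $J=J(x)$ be the highest level with a flagged cube near $x$, or 0 if there is none. By (6), uniformly in $x$,
$$P(J\ge i)\lesssim2^{-i},\qquad\langle t_J\rangle\lesssim1.\tag{7}$$

If $v$ is marked at a level $i>J$, then $|z_v-x|>R_i$, and so $t_i\le r_v(x)^\theta$. Also $t_{i_v}\le\max(t_0,2^{k\theta})$. Therefore
$$|u_v|\le\rho_v\le t_J\,r_v(x)^\theta\qquad\text{for every }v.\tag{8}$$
Writing $Y_x^{(n)}=\sum_va_v^{(n)}(x)u_v$, we obtain from (5)
$$|Y_x-Y_x^{(n)}|\le e_n\equiv A_Mt_Jn^{-M}.\tag{9}$$
The single integer $J(x)$ thus controls all the neglected scales.

***(c) Finding $J(x)$.*** We draw the flags first and the marks afterwards, using the following device.

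Consider a finite or infinite *list* of independent trials with summable success probabilities $w_i<1$, and put $P_i=\prod_{i'>i}(1-w_{i'})$. From one uniform number $U$, obtain the position of the last success, $\ell=\min\{i\ge0:U<P_i\}$. Trial $\ell$ succeeds (if $\ell\ge1$), later trials fail, and earlier trials use their own coins. This gives the correct joint law, and any one trial is settled by at most three comparisons of a uniform number with a fixed threshold.

To condition on at least one success, replace $P_i$ by $(P_i-P_0)/(1-P_0)$. For an infinite list we store the constant $P_0$ and use $P_i=P_{i-1}/(1-w_i)$.

The marks in a flagged cube form a list of $N_i$ equally likely trials, ordered lexicographically and conditioned on a success. An unflagged cube has no marks. Given the flag and the constants of its level, any one mark therefore costs $O(1)$.

*Variant I.* Call a cube *central* if $m\in\{-2,-1,0,1\}^d$. For each such $m$, generate the flags of all levels as one infinite list. Every other cube uses its own coin.

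To find $J(x)$, first inspect the near cubes at the levels with $R_i\le|x|$. At all higher levels the near cubes are central and have the same $3^d$ labels $m$, so it suffices to find the last successes of those lists. The total cost is $O(\lambda(x)+J)$.

*Variant II.* Each site has $3^d$ private lists with $w_i=2^{-i}$, one for each relative position of a near cube. A success at trial $i$ is a *vote* for the corresponding cube of level $i$. A cube is flagged if all $(3R_i)^d$ sites near it vote for it and its own coin succeeds. We give this coin the probability
$$\pi_i'=\pi_i\,2^{i(3R_i)^d}.$$
Since $2\theta>d$ and $i\le\log_2R_i$, (6) gives $\pi_i'\le e^{-R_i}$ for large $R_0$. The flags are then independent with the required probabilities $\pi_i$. (Domination of rare large sets by independent site variables is also used in Ref. [10].)

To evaluate a flag, read its coin first, and read the votes only if the coin succeeds. A site has to inspect flags only up to the level of its own last vote, which is at least $i$ with probability $O(2^{-i})$.

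***(d) Rounding.*** Give each site a private uniform number $U_x$ and a private width $W_x$. The width is $2\sigma$ times the length of a standard Gaussian vector in three dimensions, so $\langle1/W_x\rangle<\infty$. Following Ref. [8], set
$$\eta_x=W_x\Big(\big\lfloor Y_x/W_x+U_x\big\rfloor+\tfrac12-U_x\Big).\tag{10}$$
Given $Y$ and $W_x$, the difference $\eta_x-Y_x$ is uniform on $[-W_x/2,W_x/2]$. A coordinate of a uniform point on the unit sphere in three dimensions is uniform on $[-1,1]$. Hence, given $Y$, these differences are independent centered Gaussians of variance $\sigma^2$. The field $\eta$ is therefore Gaussian with spectrum exactly $S$.

The algorithm at site $x$ is now as follows.

*(i)* Find $J(x)$.

*(ii)* For $n=1,2,\dots$, compute $Y_x^{(n)}$. Stop when $Y_x^{(n)}-e_n$ and $Y_x^{(n)}+e_n$ give the same integer part in (10).

*(iii)* Return (10) with that integer. By (9), it is the exact value.

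***Cost at a fixed site.*** Let $\mathcal T_0$ be the cost of step (i), and let $\mathcal T_n$ be the cost that stage $n$ would have if carried out. Write $\|X\|_p=\langle|X|^p\rangle^{1/p}$.

In either variant, the cost $\Phi_i$ of evaluating a given flag or mark of level $i$ has $\|\Phi_i\|_4\lesssim i$. In variant II this holds because the votes are read with probability at most $e^{-R_i}$. By (c), (7) and the Cauchy–Schwarz inequality, $\langle\mathcal T_0\rangle\lesssim\lambda(x)$ in variant I and $\langle\mathcal T_0\rangle\lesssim1$ in variant II.

An index kept at stage $n$ has $|z_v-x|\le n2^n\le R_{2n}$, so it has no marks above level $\max(J,2n)$. By Hölder's inequality and (7), the cost of finding $c_v$ has $L^2$ norm at most
$$\sum_iP\big(\max(J,2n)\ge i\big)^{1/4}\|\Phi_i\|_4\lesssim n^2.$$
Thus $\|\mathcal T_n\|_2\lesssim n^\kappa$ for some $\kappa\ge d+3$ independent of $M$. In variant I we also have $\mathcal T_n\lesssim n^\kappa(J+1)$ in every realization. We now fix $M=4\kappa+8$.

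Given everything except $(W_x,U_x)$, stage $n$ fails to stop with probability at most $2e_n\langle1/W_x\rangle\lesssim t_Jn^{-M}$. Consequently
$$\langle\mathcal T\rangle\le\langle\mathcal T_0\rangle+\sum_{n\ge1}\|\mathcal T_n\|_2\,P(\text{stage $n$ is reached})^{1/2}\le\langle\mathcal T_0\rangle+O(1).\tag{11}$$
This proves Theorem 1 for a fixed site, in both variants.

***Cost for adaptively chosen sites.*** An exploration might seek out the expensive regions, so (2) needs a further argument. We use variant I, and write $\Lambda=\langle\sum_s\lambda(x_s)\rangle$, which we may assume finite.

Abort the run as soon as it is in step (ii) or (iii) and has used more than $N$ operations. The resulting cost $\mathcal T^N$ exceeds $N+1$ by at most the cost of one step (i), so its mean is finite.

A site is chosen before its private pair $(W_x,U_x)$ has been read. Given the past and $J$, its stages therefore have mean cost $\lesssim(J+1)t_J\le t_J^2$. Hence
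$$\langle\mathcal T^N\rangle\le K\Lambda+K\Big\langle\sum_st_{J(x_s)}^2\Big\rangle,$$
where the sum runs over the requests that were started, and $K$ does not depend on $R_0$.

A flagged cube of level $i$ is near $(3R_i)^d$ sites. The mean number of flagged central cubes of that level is $4^d\pi_i$. A noncentral cube matters only if its coin has been read. Whether a coin is ever read is decided before its value is seen, and at most $\mathcal T^N$ coins are read. So the mean number of such flagged cubes is at most $\pi_i\langle\mathcal T^N\rangle$. It follows that
$$\langle\mathcal T^N\rangle\le K(1+t_0^2)\Lambda+K\delta\big(4^d+\langle\mathcal T^N\rangle\big),\qquad\delta=\sum_{i\ge1}t_i^2(3R_i)^d\pi_i.\tag{12}$$
By (6), $\delta\to0$ as $R_0\to\infty$. Choose $R_0$ so that $K\delta\le1/2$, and let $N\to\infty$. This gives (2) and completes the proof. ∎

We have not optimized the constants or tested the method numerically, and we do not claim that it is faster than Fourier filtering for filling a box of moderate size.

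## IV. Applications

### A. Generating fractional Gaussian noise and other fields

Fractional Gaussian noise with Hurst exponent $1/2<H<1$ has
$$S(q)\propto(1-\cos q)\sum_m|q+2\pi m|^{-1-2H}.$$
It satisfies (A) with $\alpha=2-2H$, the sum being evaluated by the Euler–Maclaurin formula. The $t$-th step of an exact persistent fractional Brownian motion can thus be produced in $O(\lambda(t))$ mean operations, without the earlier steps.

The massless lattice free field in $d\ge3$, with $S(q)\propto1/\sum_i(1-\cos q_i)$, also satisfies (A). Both examples satisfy (C). Finally, the calculation of Sec. II is unchanged if $\|x\|^2$ in (1) is replaced by a positive definite quadratic form, which gives anisotropic correlations with a single exponent.

### B. Generating single clusters

Fix a threshold $h$. Call $x$ *occupied* if $\eta_x>h$, and *vacant* otherwise. Leath growth [11] and invasion percolation examine a connected set of $\tau$ sites, starting from the origin. If we allow a dictionary with unit-cost access, their mean cost of generating the disorder is $O(\langle\tau\rangle)$. There is no boundary and no finite-size error.

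To prove this, use variant I. For a cube $Q$ of level $i$, let $J_i(Q)$ be the highest level $\ge i$ with a flagged cube near its sites, or 0 if there is none. The cubes are nested, so $J_i(Q)$ is determined by $3^d$ flags and the value for the parent of $Q$. Store these values and the last successes of the central lists. A request climbs the levels only until it meets a stored cube or a level with $R_i>|x|$.

A walk around a spanning tree shows that the examined set meets $O(\tau/R_i)$ cubes of level $i$ when $R_i\le\tau$. Since $|x|\le\tau$, all the climbing costs $O(\tau)$. The argument leading to (12) now applies with $\langle\tau\rangle$ in place of $\Lambda$.

### C. The correlated percolation problem

A real table entry holds unlimited information, so a lower bound must count bits. Let the table now consist of independent fair bits. Each site of a box of side $L$ has its own procedure, which reads bits adaptively and outputs "occupied" or "vacant". The procedures may depend on $L$, and computation is free.

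Let $\mathcal B(L)$ be the infimum of the mean number of bits read, averaged over the sites, among all such generators with exactly the right joint law. Constants may now depend on $h$.

**Theorem 2.** *For the correlation function (1), in every dimension and for every threshold $h$, as $L\to\infty$,*
$$\mathcal B(L)\asymp\begin{cases}\log^*L,&0<\gamma\le d,\\1,&\gamma>d.\end{cases}$$
*More generally, (A) gives the upper bound $O(\log^*L)$, and (A) with (B) gives $O(1)$. Condition (C) gives the lower bound of order $\log^*L$, even for generators with error $\zeta/64$ in total variation, where $\zeta=P(\eta_0\le h)$.*

Every site must read at least one bit, so $\mathcal B(L)\ge1$. We prove the upper bounds here and the long-range lower bound in Sec. IV D.

Place the box at the origin. Take $\sigma=0$ in (a), so that $\eta=Y$, and omit (d). Regard each uniform number as a string of table bits. Comparing it with a fixed threshold requires a geometrically distributed number of bits. The estimates for $\|\Phi_i\|_4$ and $\langle\mathcal T_0\rangle$ therefore hold for bits as well.

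Given $c_v$, inversion has the form $e^{-\rho_v^2/2}=g_0+(g_1-g_0)U$ with $0<g_0<g_1\le1$. Hence $|d\rho_v^2/dU|\le2/U$. Read $U$ to $m$ places beyond its first nonzero digit, and read $m$ digits of the angle. This determines $u_v$ to within $2^{(1-m)/2}+2\pi\rho_v2^{-m}$.

By (3) and (5), $\sum_v|a_v^{(n)}|r_v^\theta\lesssim1$. With (8), this shows that $m=O(1+\log n)$ determines $Y_x^{(n)}$ to within $e_n$, and hence $Y_x$ to within $2e_n$. The number of bits needed at stage $n$ again has $L^2$ norm $\lesssim n^\kappa$.

We stop when the resulting interval excludes $h$. Stage $n$ fails only if $|Y_x-h|\le4e_n$. By (7) and the bounded density of $Y_x$, this has probability at most
$$P(t_J>n^{M/2})+P\big(|Y_x-h|\le4A_Mn^{-M/2}\big)\lesssim n^{-M/2}.$$
Since $M=4\kappa+8$, the series in (11) still converges. This proves both upper bounds.

### D. Optimality for long-range correlations

Under (C), a large block is almost fully occupied far more often than bits shared by few sites can explain. Bits shared by very many sites are too few to say which blocks these are. Bits of intermediate reach are therefore needed, in each of about $\log^*L$ separate ranges.

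Large deviations were used as an obstruction to finitary coding in Ref. [12]. Conditioning on widely shared inputs is a standard tool for sampling lower bounds [13]. We also use the following inequality [14]. If $Z_1,\dots,Z_V\in\{0,1\}$ are functions of independent variables, each of which enters at most $D$ of the functions, then
$$P\Big(\sum_xZ_x\le\sum_x\langle Z_x\rangle-\varepsilon V\Big)\le e^{-2\varepsilon^2V/D}.\tag{13}$$

***(a) Independent block shifts.*** Partition the lattice into blocks $B$ of large side $R$ and volume $V=R^d$. We claim that, in law on any finite set,
$$\eta_x=\eta_x'+s\,g_B/\sqrt V\quad(x\in B),\qquad s^2=c\ln R,\tag{14}$$
where $c>0$ is a constant, the $g_B$ are independent standard Gaussians, and $\eta'$ is an independent centered Gaussian field.

Put $\omega(q)=\sum_i|e^{iq_i}-1|^2$. Use (C) for $|q|\le R^{-1/4}$, and $\inf S>0$ elsewhere, to obtain
$$1/S(q)\lesssim1/\ln R+R^{1/2}\omega(q).$$
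A finitely supported function $f$ that is constant on blocks changes only across their faces, so $\int_q\omega|\hat f|^2\le(4d/R)\|f\|^2$. For a suitable $c$, it follows that $\int_q|\hat f|^2/S\le s^{-2}\|f\|^2$.

Let $f$ be the block average of any finitely supported real function $w$. By the Cauchy–Schwarz inequality,
$$\|f\|^2=\sum_xf_xw_x\le s^{-1}\|f\|\Big(\int_qS|\hat w|^2\Big)^{1/2}.$$
Thus the variance of $\sum_xw_x\eta_x$ is at least $s^2\|f\|^2$, which is the variance contributed by the shifts in (14). The difference of the two covariances is nonnegative definite, and (14) follows.

***(b) A range of bits that is seldom read.*** Consider a generator with error at most $\zeta/64$ that reads on average $\bar t$ bits per site. Put $T=1+\lfloor8\bar t/\zeta\rfloor$, and cut every procedure off after $T$ readings. It becomes a decision tree involving fewer than $2^T$ bits. The *reach* of a bit is the number of sites whose tree involves it.

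For a large constant $K_0$, define
$$D_0=\max(2^T,K_0),\qquad D_{i+1}=\exp\exp\exp D_i.$$
We show that $L<D_T$. This gives $\log^*L\lesssim T\lesssim1+\bar t$, which is the required bound.

Suppose instead that $L\ge D_T$. For some $i<T$, bits with reach in $(D_i,D_{i+1}]$ are read on average at most $\bar t/T\le\zeta/8$ times per site. Call these bits *intermediate*, and call those of larger reach *heavy*. Put $D=D_i$. The number of heavy bits is
$$n_H\le2^TL^d/D_{i+1}.\tag{15}$$

Let $Z_x=1$ if the procedure at $x$ outputs "vacant" within $T$ readings without reading an intermediate bit, and $Z_x=0$ otherwise. Then $Z_x$ does not depend on the values of the intermediate bits. Its mean, averaged over the box, is at least $\zeta-\zeta/64-\zeta/4$.

Choose a constant $y_0>|h|$ such that a centered Gaussian of variance at most $C(0)$ is $\le h-y_0$ with probability at most $\zeta^3/2^{13}$. Take $R=\lceil e^{K_1D}\rceil$, with the constant $K_1$ so large that $y_0^2/s^2\le\zeta^2/(64D)$. Define
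$$\varepsilon_1=e^{-\zeta^2V/(32D)},\qquad\varepsilon_2=e^{-y_0^2V/s^2}\ge\varepsilon_1^{1/2}\ge e^{-V}.$$
Align the blocks with a corner of the box, which then contains $N_b=\lfloor L/R\rfloor^d$ whole blocks. For large $K_0$ these cover all but a fraction $\zeta/8$ of the box, and
$$2\varepsilon_1<\frac{\zeta\varepsilon_2}{32},\qquad2^{n_H}e^{-\zeta\varepsilon_2N_b/128}\le\frac\zeta{64}.\tag{16}$$

The first inequality holds because $\varepsilon_1\to0$ as $D\to\infty$. For the second, note that $V\le e^{O(D)}$, so $D_{i+1}/(DVe^V)\to\infty$. By (15), $n_H\le2DVN_b/D_{i+1}\le\zeta\varepsilon_2N_b/256$. Also $\varepsilon_2N_b\ge e^{-V}D_{i+1}/(2R)\to\infty$.

***(c) The generated configuration.*** Call a block *full* if it has fewer than $\zeta V/8$ vacant sites. For an assignment $\xi$ of the heavy bits, let $\mathcal G(\xi)$ be the set of blocks for which
$$\Big\langle\sum_{x\in B}Z_x\,\Big|\,\xi\Big\rangle\ge\zeta V/4.$$
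The mean of $Z_x$ over the sites of the whole blocks is at least $\zeta/2$. Hence $\langle|\mathcal G(\xi)|\rangle\ge\zeta N_b/4$, and $|\mathcal G(\xi)|\ge\zeta N_b/8$ with probability at least $\zeta/8$. Call the sets $\mathcal G(\xi)$ of at least this size *candidates*. They form a deterministic family of at most $2^{n_H}$ sets.

Let $\mathcal E$ be the event that some candidate contains at most $2\varepsilon_1N_b$ full blocks. This event depends only on the configuration.

Given $\xi$, each remaining bit enters at most $D$ of the $Z_x$. By (13), a block of $\mathcal G(\xi)$ is full with conditional probability at most $\varepsilon_1$. By Markov's inequality, $\mathcal G(\xi)$ has at most $2\varepsilon_1N_b$ full blocks with conditional probability at least $1/2$. Thus
$$P_{\rm generated}(\mathcal E)\ge\zeta/16.\tag{17}$$

***(d) The true configuration.*** In (14), call a block *regular* if fewer than $\zeta V/8$ of its sites have $\eta_x'\le h-y_0$. By Markov's inequality, a block is irregular with probability at most $\zeta^2/2^{10}$. Applying the inequality again, at most $\zeta N_b/16$ blocks are irregular, except with probability $\zeta/64$.

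Condition on such an $\eta'$. Every candidate then contains at least $\zeta N_b/16$ regular blocks. A regular block is full whenever $g_B\ge y_0\sqrt V/s$. These events are independent, and each has probability at least $\varepsilon_2$, since $P(g_B\ge y)\ge e^{-y^2}$ for large $y$.

By the Chernoff bound, a given candidate has fewer than $\zeta\varepsilon_2N_b/32$ full blocks with probability at most $e^{-\zeta\varepsilon_2N_b/128}$. Summing over the candidates and using (16), we find
$$P_{\rm true}(\mathcal E)\le\zeta/64+\zeta/64=\zeta/32.$$
Together with (17), this shows that the two laws differ by at least $\zeta/32$ in total variation, a contradiction. Hence $L<D_T$, and Theorem 2 is proved. ∎
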